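\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Guarantees and Limits of Iterated Rounding in Non-Uniform Hypergraph Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the \emph{iterated rounding} algorithm for weighted matching in hypergraphs with edges of different sizes. Bansal and Harris conjectured that it never gets stuck when an edge of size $k$ is discounted by the factor $k-1+1/k$ of F\"uredi, Kahn and Seymour. We disprove this conjecture and find the exact threshold: with the factor $k-\delta+\delta/k$, the algorithm succeeds on every hypergraph if and only if $\delta\le(3-\sqrt5)/2\approx0.382$. No other discount that depends only on the size can achieve a larger limiting saving over the baseline factor $k$. The savings previously proved for this algorithm were of order $1/k$.
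\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we determine how much iterated rounding can save when it turns a fractional matching of a non-uniform hypergraph into an integral one.

We consider a finite hypergraph whose edges carry nonnegative weights $w(e)$, and we denote by $w^*$ the largest weight of a fractional matching. Every edge is also assigned a \emph{discount factor} $g(e)\in(0,1]$, and the aim is a matching $M$ with $\sum_{e\in M}w(e)/g(e)\ge w^*$. Iterated rounding computes a basic optimal fractional matching $x$ and looks for an edge $e$ such that
\begin{equation}\label{eq:light}
L(e):=\sum_{f:\,f\cap e\neq\emptyset}g(f)\,x(f)\le 1 .
\end{equation}
It then adjusts the weights around $e$, removes $e$, and starts again. The aim is reached as long as such an edge can be found. When there is none, $x$ is said to be \emph{stuck}.

The natural discount factors form the family
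\begin{equation}\label{eq:family}
g_\delta(e)=\frac{1}{|e|-\delta+\delta/|e|},\qquad 0\le\delta\le1 .
\end{equation}
At $\delta=0$ we have the baseline $1/|e|$, which is never stuck. At $\delta=1$ we have the factor in the conjecture of \citet{FKS}. \citet[Conjecture~2.4]{BH} conjectured that no basic fractional matching is stuck for $g_1$, and they proved this when all edges have at most three vertices.

We find that the conjecture is false, and that the true boundary is
\[
\delta^*=\frac{3-\sqrt5}{2}=0.38196\ldots
\]
The result has two parts. First, for $\delta\le\delta^*$ no basic fractional matching of any hypergraph is stuck for $g_\delta$. The proof averages the quantities $L(e)$ with multipliers that are a fixed irrational power of the discount factors. Second, for every $\delta>\delta^*$ some basic fractional matching is stuck. The examples are built in levels, with edge sizes that grow by the golden ratio from one level to the next. They rule out every discount $h(|e|)$ with $\liminf_k\,(k-1/h(k))>\delta^*$, even if all edges are large and any two of them share at most one vertex.

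These results concern the algorithm. They close the route to the F\"uredi--Kahn--Seymour conjecture proposed by Bansal and Harris, but they neither prove nor refute the F\"uredi--Kahn--Seymour conjecture itself.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:example} gives an explicit counterexample with $300$ vertices. Section~\ref{sec:model} sets out the definitions and the algorithm. The positive part is proved in Section~\ref{sec:good} and the negative part in Section~\ref{sec:stuck}. Section~\ref{sec:conclusion} describes the questions that we leave open.

\section{Literature}\label{sec:lit}

\citet{F81} showed that the fractional matching number of a $k$-uniform hypergraph is at most $k-1+1/k$ times its matching number, a bound attained by projective planes. \citet{FKS} conjectured the weighted and non-uniform version: there is always a matching $M$ with $\sum_{e\in M}(|e|-1+1/|e|)\,w(e)\ge w^*$. They proved it when the hypergraph is uniform, when it is intersecting, and when the weights are constant.

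For uniform hypergraphs, \citet{CL} made this bound algorithmic by combining iterated rounding with the local ratio technique (surveyed by \citealp{BBFR}), and \citet{PP} extended it to $b$-matchings. For non-uniform hypergraphs, \citet{BSSX} obtained the factor $|e|+O(|e|\exp(-|e|))$ by randomized rounding. \citet{AAZ} improved it to $|e|-(|e|-1)x(e)$, which is close to $|e|$ when $x(e)$ is small.

The work closest to ours is that of \citet{BH}. They extended the algorithm of Chan and Lau to discount factors that vary across edges, introduced the notions of stuck matching and good discount that we use, and stated the conjecture that we settle. Besides the case of rank three, they proved that the algorithm succeeds in general with the factor $k-k/(k^2+k-1)$ for edges of size $k$, and with a slightly better factor whose saving over $k$ is also of order $1/k$. Until now the best limiting saving of the algorithm was therefore only known to lie between $0$ and $1$.

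The plan of our positive part comes from \citet{FKS}, \citet{CL} and \citet{BH}: one adds up the inequalities of a stuck matching and contradicts the fact that a basic solution has many tight vertices. Bansal and Harris apply this plan to the smallest edges, or to hypergraphs with two edge sizes. We apply it to all sizes at once. The size-dependent multipliers and transfers that make this possible, and the construction that shows their optimality, are the new ingredients.

\section{Motivating example}\label{sec:example}

Three edge sizes are enough to refute the conjecture.

\begin{example}\label{ex:small}
Let $G_1$ be the graph on $V_1=\mathbb Z_{15}$ in which two vertices are adjacent when they differ by $\pm1,\pm2,\pm3$ or $\pm4$. It is $8$-regular and has $60$ edges. Let $G_2$ be the hypergraph on $V_2=\{1,2,3,4\}\times\mathbb Z_{15}$ with the $225$ edges
\[
\{(1,a),\,(2,b),\,(3,a+b),\,(4,a+2b)\},\qquad a,b\in\mathbb Z_{15}.
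\]
It is $15$-regular. Any two of its edges share at most one vertex, because any two of the four entries determine $a$ and $b$. Let $V_3$ be a set of $225$ further vertices.

We add to each edge of $G_1$ its own vertex of $V_2$, and to each edge of $G_2$ its own vertex of $V_3$. We also take $V_3$ itself as an edge. The resulting hypergraph has $300$ vertices, and edges of sizes $3$, $5$ and $225$. We give these edges the values $1/8$, $7/120$ and $113/120$, respectively. The values at every vertex add up to $1$. Lemma~\ref{lem:tower} below shows that this fractional matching is basic.

The factor $g_1$ equals $3/7$ on triples and $5/21$ on edges of size five. A triple meets $15$ triples, itself included, and $15$ edges of size five. An edge of size five meets $57$ edges of size five, itself included, and $4$ triples. The large edge meets all the edges of size five. Hence
\begin{align*}
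L(e)&=15\cdot\tfrac37\cdot\tfrac18+15\cdot\tfrac5{21}\cdot\tfrac7{120}=\tfrac{85}{84}&&\text{if }|e|=3,\\
L(e)&\ge57\cdot\tfrac5{21}\cdot\tfrac7{120}+4\cdot\tfrac37\cdot\tfrac18=\tfrac{169}{168}&&\text{if }|e|=5,\\
L(e)&\ge225\cdot\tfrac5{21}\cdot\tfrac7{120}=\tfrac{25}{8}&&\text{if }|e|=225 .
\end{align*}
No edge satisfies \eqref{eq:light}.\qed
\end{example}

Two effects are at work. An edge that shares a vertex with larger edges has a lower value of $L$, since larger edges have smaller discount factors. At the same time it raises $L$ for those larger edges. In Example~\ref{ex:small} each triple suffers the first effect at one vertex only, while each edge of size five receives the second at four vertices. The threshold $\delta^*$ marks the point beyond which this imbalance can accumulate without bound over many levels.

\section{Model}\label{sec:model}

\subsection{Fractional matchings}

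A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a family $E$ of nonempty subsets of $V$. It is \emph{linear} if any two edges share at most one vertex. A \emph{matching} is a set of pairwise disjoint edges. A \emph{fractional matching} is a vector $x\in\mathbb R_{\ge0}^E$ with $\sum_{e\ni v}x(e)\le1$ for every $v\in V$, and $v$ is \emph{tight} when equality holds. A fractional matching is \emph{basic} if it is an extreme point of the polytope of fractional matchings. Given weights $w$, we let $w^*$ be the maximum of $\sum_e w(e)x(e)$ over this polytope.

\subsection{Discount factors and iterated rounding}

For a discount factor $g:E\to(0,1]$ and a fractional matching $x$, we define $L(e)$ as in \eqref{eq:light}. The sum includes the term $f=e$.

\begin{definition}[\citealp{BH}]
A basic fractional matching is \emph{stuck} for $g$ if $L(e)>1$ for every edge $e$. The factor $g$ is \emph{good} for $H$ if no hypergraph $(V,E')$ with $\emptyset\ne E'\subseteq E$ has a basic fractional matching that is stuck for $g$.
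\end{definition}

Raising $g$ can only raise $L$. So a matching that is stuck remains stuck when the discount factors increase.

The algorithm returns the empty matching if there are no edges. If some edge has nonpositive weight, it deletes that edge and recurses. Otherwise it proceeds as follows.
\begin{enumerate}
\item[(i)] It computes a basic fractional matching $x$ of maximum weight.
\item[(ii)] It picks an edge $e$ with $L(e)\le1$, and \emph{fails} if there is none.
\item[(iii)] It subtracts $w(e)g(f)/g(e)$ from the weight of every other edge $f$ that meets $e$, deletes $e$, and recurses.
\item[(iv)] It adds $e$ to the matching returned, if the result is still a matching.
\end{enumerate}

We rely on the following guarantee.

\begin{proposition}[{\citealp[Proposition~2.3]{BH}}]\label{prop:BH}
The algorithm runs in polynomial time. If it fails, then $g$ is not good for $H$. Otherwise it returns a matching $M$ with $\sum_{e\in M}w(e)/g(e)\ge w^*$.
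\end{proposition}

\subsection{Basic fractional matchings}

We need two standard facts, one for each part of the result.

\begin{lemma}\label{lem:basic}
Let $x$ be a fractional matching and let $S=\{e:x(e)>0\}$.
\begin{enumerate}
\item[(i)] If $x$ is basic, there are distinct tight vertices $v(e)$, $e\in S$, with $v(e)\in e$.
\item[(ii)] If every vertex is tight and the incidence vectors of all the edges are linearly independent, then $x$ is basic. Moreover, it is the only optimal fractional matching for the weights $w(e)=|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider the incidence matrix whose rows are the tight vertices and whose columns are the edges in $S$. Its columns are linearly independent: otherwise a small multiple of a kernel vector could be both added to and subtracted from $x$ within the polytope. Hence it has a nonsingular submatrix of order $|S|$. A nonzero term in the expansion of its determinant gives the vertices $v(e)$.

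For (ii), every fractional matching $y$ satisfies
\[
\sum_e|e|\,y(e)=\sum_v\sum_{e\ni v}y(e)\le|V|,
\]
with equality exactly when all vertices are tight. By linear independence, $x$ is the only vector with this property. So it is the unique optimum, and hence an extreme point.
\end{proof}

\section{Good discount factors}\label{sec:good}

In this section we show that $g_{\delta^*}$ is good for every hypergraph.

\subsection{Constants and preliminary results}

Let $\rho=(\sqrt5-1)/2$, so that
\[
\delta^*=\rho^2=1-\rho,\qquad 2\rho+1=\sqrt5 .
\]
We define $\gamma$, $r$ and $\sigma$ by
\[
\rho^\gamma=\frac1{\sqrt5},\qquad r=\rho^{\gamma+2}=\frac{\delta^*}{\sqrt5},\qquad \sigma=\delta^*+r=1-\frac1{\sqrt5}.
\]
Since $\rho^2<1/\sqrt5<\rho$, we have $1<\gamma<2$ and $\sigma<1-\delta^*$. For $z>0$ and $\xi\ge0$ we put
\[
\Psi(z,\xi)=r\,z^{\gamma+2}+\xi\,(1-z)(1-z^\gamma).
\]

\begin{lemma}\label{lem:psi}
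For all $z>0$ and $\xi\ge0$, we have $\Psi(z,\xi)\ge\max\{0,\ \xi(\sigma-\xi)\}$.
\end{lemma}

\begin{proof}
The factors $1-z$ and $1-z^\gamma$ have the same sign, so $\Psi\ge0$. By the inequality of arithmetic and geometric means, $r z^{\gamma+2}+\xi^2\ge2\xi\sqrt r\,z^{1+\gamma/2}$. Therefore $\Psi(z,\xi)-\xi(\sigma-\xi)\ge\xi F(z)$, where
\[
F(z)=2\sqrt r\,z^{1+\gamma/2}+(1-z)(1-z^\gamma)-\sigma .
\]
It remains to prove that $F\ge0$. Using $\sqrt r\,\rho^{1+\gamma/2}=r$, we compute
\[
F(\rho)=2r+\rho^2(1-\rho^\gamma)-\sigma=2r+(\delta^*-r)-\sigma=0
\]
and
\begin{align*}
\rho F'(\rho)&=(2+\gamma)\rho^{\gamma+2}-\rho-\gamma\rho^\gamma+(1+\gamma)\rho^{\gamma+1}\\
&=\gamma\rho^\gamma(\rho^2+\rho-1)+\rho\bigl(\rho^\gamma(2\rho+1)-1\bigr)=0 .
\end{align*}
Moreover,
\[
z^{2-\gamma}F''(z)=-\gamma(\gamma-1)+\sqrt r\,\gamma\Bigl(1+\frac\gamma2\Bigr)z^{1-\gamma/2}+\gamma(\gamma+1)\,z .
\]
Because $1<\gamma<2$, the right-hand side is negative near $0$, strictly increasing, and unbounded. So $F'$ first decreases and then strictly increases. Since $F'(0^+)=-1$, the function $F'$ has only one zero, at which it changes from negative to positive. This zero is $\rho$, and hence $F(z)\ge F(\rho)=0$.
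\end{proof}

The next lemma takes care of the fact that edge sizes are finite.

\begin{lemma}\label{lem:finite}
Let $k\ge1$ be an integer, $\kappa=k-\delta^*+\delta^*/k$, $t\in[0,1]$ and $\xi=\kappa t$. Then
\[
\xi\Bigl(k-\kappa-\frac{k-1}{\kappa}(\xi-r)\Bigr)\le(1-t)\max\{0,\ \xi(\sigma-\xi)\}.
\]
\end{lemma}

\begin{proof}
Put $a=(k-1)/\kappa$. Since $\kappa\le k$, we have $k-\kappa=\delta^*(k-1)/k\le\delta^*a$. So the left-hand side is at most $a\,\xi(\sigma-\xi)$. If $\xi\ge\sigma$, this is nonpositive and we are done. If $\xi<\sigma$, then $\xi<1-\delta^*\le\kappa-(k-1)$. In this case $a\le(\kappa-\xi)/\kappa=1-t$, which gives the claim.
\end{proof}

\subsection{Existence of a removable edge}

\begin{proposition}\label{prop:good}
Let $x\neq0$ be a basic fractional matching of any hypergraph, and let $L$ be computed with $g=g_{\delta^*}$. Then
\begin{equation}\label{eq:average}
\sum_e x(e)\,g(e)^\gamma\,\bigl(L(e)-1\bigr)\le0 .
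\end{equation}
In particular, $g_{\delta^*}$ is good for every hypergraph.
\end{proposition}

\begin{proof}
All sums over edges below are restricted to the support $S$ of $x$. We write $x_e=x(e)$, $k_e=|e|$, $c_e=g(e)$ and $\kappa_e=1/c_e$. We take the vertices $v(e)$ given by Lemma~\ref{lem:basic}(i), and we let $S_e$ be the set of edges of $S$, other than $e$, that contain $v(e)$. As $v(e)$ is tight,
\begin{equation}\label{eq:tight}
\sum_{f\in S_e}x_f=1-x_e .
\end{equation}

We first separate the contributions of vertices and edges. The double sum $\sum_{v\in e}\sum_{f\ni v}c_fx_f$ counts $e$ exactly $k_e$ times, and every other edge that meets $e$ at least once. Together with $1=k_ec_e-(k_e-\kappa_e)c_e$, this gives
\[
L(e)-1\le\sum_{v\in e}\Bigl(\sum_{f\ni v}c_fx_f-c_e\Bigr)+c_e\bigl(k_e-\kappa_e-(k_e-1)x_e\bigr).
\]
Let $\Sigma$ denote the left-hand side of \eqref{eq:average}. Multiplying by $x_ec_e^\gamma$ and summing over $e$, we obtain
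\begin{equation}\label{eq:split}
\Sigma\le\sum_e x_ec_e^{\gamma+1}\bigl(k_e-\kappa_e-(k_e-1)x_e\bigr)-\sum_{v\in V}D_v ,
\end{equation}
where
\[
D_v=\sum_{e\ni v}x_ec_e^{\gamma+1}-\Bigl(\sum_{e\ni v}x_ec_e^\gamma\Bigr)\Bigl(\sum_{f\ni v}x_fc_f\Bigr).
\]

Next we bound the terms $D_v$. Multiplying the first sum in $D_v$ by $\sum_{f\ni v}x_f\le1$ can only decrease it. The identity behind Chebyshev's sum inequality then yields
\[
D_v\ge\sum_{\{e,f\}}x_ex_f(c_e-c_f)(c_e^\gamma-c_f^\gamma),
\]
where the sum runs over unordered pairs of distinct edges through $v$. Every term of this sum is nonnegative. At the vertex $v(e)$ we keep only the pairs that contain $e$, and at the remaining vertices we keep nothing. Since the vertices $v(e)$ are distinct,
\begin{equation}\label{eq:cov}
\sum_{v\in V}D_v\ge\sum_e\sum_{f\in S_e}x_ex_f(c_e-c_f)(c_e^\gamma-c_f^\gamma).
\end{equation}

We now use the vertices $v(e)$ a second time. Counting incidences, and again keeping only these vertices,
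\[
\sum_e k_ex_ec_e^{\gamma+2}=\sum_{v\in V}\sum_{f\ni v}x_fc_f^{\gamma+2}\ge\sum_e\Bigl(x_ec_e^{\gamma+2}+\sum_{f\in S_e}x_fc_f^{\gamma+2}\Bigr).
\]
Therefore
\begin{equation}\label{eq:transfer}
0\le r\sum_e\Bigl((k_e-1)x_ec_e^{\gamma+2}-\sum_{f\in S_e}x_fc_f^{\gamma+2}\Bigr).
\end{equation}

Finally, we insert \eqref{eq:cov} in \eqref{eq:split} and add \eqref{eq:transfer}. With $\xi_e=\kappa_ex_e$, and after factoring out $c_e^{\gamma+2}$, the result is
\[
\Sigma\le\sum_e c_e^{\gamma+2}\Biggl[\xi_e\Bigl(k_e-\kappa_e-\frac{k_e-1}{\kappa_e}(\xi_e-r)\Bigr)-\sum_{f\in S_e}x_f\,\Psi\Bigl(\frac{c_f}{c_e},\xi_e\Bigr)\Biggr].
\]
By Lemma~\ref{lem:psi} and \eqref{eq:tight}, the inner sum is at least $(1-x_e)\max\{0,\xi_e(\sigma-\xi_e)\}$. By Lemma~\ref{lem:finite} with $t=x_e$, each square bracket is then nonpositive. This proves \eqref{eq:average}.

It follows that some edge of $S$ has $L(e)\le1$. The zero vector is not stuck either, provided that there is an edge. Since the hypergraph was arbitrary, $g_{\delta^*}$ is good for every hypergraph.
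\end{proof}

The proof can be read as an accounting scheme. An edge with a small value $x(e)$ may well have $L(e)>1$, and it must then be paid for at its own tight vertex $v(e)$. If the other edges there have a size close to $|e|$, the payment comes mainly from the transfer \eqref{eq:transfer}. If they are much larger, it comes mainly from the term \eqref{eq:cov}. Lemma~\ref{lem:psi} says that the two sources together always suffice.

\begin{corollary}\label{cor:alg}
For every hypergraph with nonnegative weights, iterated rounding finds in polynomial time a matching $M$ with
\[
\sum_{e\in M}\Bigl(|e|-\delta^*+\frac{\delta^*}{|e|}\Bigr)w(e)\ge w^* .
\]
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:BH} and~\ref{prop:good}.
\end{proof}

The saving $\delta^*(1-1/k)$ exceeds the saving $k/(k^2+k-1)$ of \citet{BH} for every $k\ge4$. For $k=2$ and $k=3$ theirs is larger.

\section{Stuck fractional matchings}\label{sec:stuck}

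To show that $\delta^*$ cannot be improved, we extend Example~\ref{ex:small} to many levels.

\subsection{Towers}

\begin{definition}
Let $k_1,\dots,k_m\ge3$ and $d_1,\dots,d_m\ge2$ be integers. A \emph{tower} with these parameters is built on disjoint nonempty sets $V_1,\dots,V_{m+1}$ as follows.
\begin{enumerate}
\item[(i)] For each $i\le m$, we take a linear, $(k_i-1)$-uniform, $d_i$-regular hypergraph $G_i$ on $V_i$ with exactly $|V_{i+1}|$ edges.
\item[(ii)] We extend each edge of $G_i$ by a vertex of $V_{i+1}$, called its \emph{tip}, using every vertex of $V_{i+1}$ once. The extended edges form the level $E_i$.
\item[(iii)] The top level $E_{m+1}$ consists of the single edge $V_{m+1}$.
\end{enumerate}
We put $d_{m+1}=1$ and $x_0=0$, and we give every edge of $E_i$ the value $x_i=(1-x_{i-1})/d_i$.
\end{definition}

In words, each edge below the top has all of its vertices but one at its own level, and the remaining vertex one level up. Example~\ref{ex:small} is the tower with $m=2$, $(k_1,d_1)=(3,8)$ and $(k_2,d_2)=(5,15)$.

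\begin{lemma}\label{lem:tower}
For any choice of the parameters there are towers with $|E_m|$ arbitrarily large. Every tower is linear. Its values $x_i$ form a basic fractional matching, which is the only optimum for the weights $w(e)=|e|$.
\end{lemma}

\begin{proof}
Take as vertices the axis-parallel lines of the grid $\{1,\dots,d_i\}^{k_i-1}$, and for each grid point take the set of lines through it as an edge. This hypergraph is linear, $(k_i-1)$-uniform and $d_i$-regular, and it has $n_i=(k_i-1)d_i^{k_i-2}$ vertices. Let $|V_1|$ be any positive multiple of $n_1n_2\cdots n_m$, and set $|V_{i+1}|=|V_i|\,d_i/(k_i-1)$. Since $k_j-1$ divides $n_j$, each $|V_i|$ with $i\le m$ is a multiple of $n_i$. So $G_i$ can be a disjoint union of copies of the grid hypergraph, and it then has $|V_{i+1}|$ edges. The number $|E_m|$ is proportional to $|V_1|$, and can be made as large as we like.

Two edges of the same level have different tips, so they share at most one vertex. An edge of $E_i$ can meet an edge of a higher level only at its tip. Hence every tower is linear.

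A vertex of $V_i$ lies in $d_i$ edges of $E_i$, in one edge of $E_{i-1}$ if $i\ge2$, and in no other edge. Since $d_ix_i+x_{i-1}=1$, it is tight. Also $0<x_i<1$ for all $i\ge1$.

Suppose now that a linear combination of the incidence vectors vanishes, and let $\lambda_{m+1}$ be the coefficient of the top edge. If all the edges of $E_{i+1}$ have the same coefficient $\lambda_{i+1}$, the equation at the tip of an edge of $E_i$ shows that this edge has coefficient $\lambda_i=-d_{i+1}\lambda_{i+1}$. By downward induction, the coefficients are constant on each level, and $\lambda_1$ is a nonzero multiple of $\lambda_{m+1}$. The equation at a vertex of $V_1$ reads $d_1\lambda_1=0$. Thus all the coefficients vanish, and Lemma~\ref{lem:basic}(ii) applies.
\end{proof}

\subsection{Towers with geometric sizes}

\begin{proposition}\label{prop:stuck}
Let $h:\{1,2,\dots\}\to(0,1]$ satisfy
\[
\liminf_{k\to\infty}\Bigl(k-\frac1{h(k)}\Bigr)>\delta^* .
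\]
For every $K$ there is a linear hypergraph, all of whose edges have at least $K$ vertices, with a basic fractional matching that is stuck for $g(e)=h(|e|)$. On this hypergraph, with the weights $w(e)=|e|$, the algorithm fails at its first step.
\end{proposition}

\begin{proof}
Choose $\delta\in(\delta^*,1)$ below the lower limit. Then $h(k)\ge1/(k-\delta)$ for all large $k$. By monotonicity and Lemma~\ref{lem:tower}, it is enough to find towers with arbitrarily large smallest edge that are stuck for $g(e)=1/(|e|-\delta)$.

Let $c_i$ be the value of this discount factor on $E_i$, and let $L_i$ be the common value of $L$ on $E_i$. For $i\le m$, an edge $e\in E_i$ meets exactly the following edges:
\begin{itemize}
\item $1+(k_i-1)(d_i-1)$ edges of $E_i$, itself included, of total value $(k_i-1)(1-x_{i-1})-(k_i-2)x_i$;
\item $k_i-1$ edges of $E_{i-1}$, if $i\ge2$;
\item the edges of $E_{i+1}$ through its tip, of total value $1-x_i$.
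\end{itemize}
Since $1/c_i=k_i-\delta$, we obtain
\begin{equation}\label{eq:level}
\frac{L_i-1}{c_i}=\delta-1+(k_i-1)\,x_{i-1}\Bigl(\frac{c_{i-1}}{c_i}-1\Bigr)-(k_i-2)\,x_i+\frac{c_{i+1}}{c_i}(1-x_i),
\end{equation}
where the term containing $x_{i-1}$ is absent for $i=1$.

We now choose the parameters. Put $\varepsilon=(\delta-\delta^*)/2$ and fix an integer $m$ with $(m-2)\varepsilon\ge1$. Let
\[
\xi_i=i\varepsilon\quad(0\le i\le m-1),\qquad \xi_m=\varepsilon .
\]
For a large integer $n$ and $1\le i\le m$, set
\[
k_i=\lceil n\rho^{-i}\rceil,\qquad d_i=\lceil k_i/\xi_i\rceil .
\]
As $n\to\infty$ we have $x_i\to0$ and $k_ix_i\to\xi_i$ for $1\le i\le m$. For $2\le i\le m$, both $k_i/k_{i-1}$ and $c_{i-1}/c_i$ tend to $1/\rho$. Because $1/\rho-1=\rho$, it follows that
\[
(k_i-1)\,x_{i-1}\Bigl(\frac{c_{i-1}}{c_i}-1\Bigr)\longrightarrow\frac{\xi_{i-1}}{\rho}\Bigl(\frac1\rho-1\Bigr)=\xi_{i-1}.
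\]

For $1\le i\le m-1$, the right-hand side of \eqref{eq:level} therefore tends to
\[
\delta-1+\xi_{i-1}-\xi_i+\rho=\delta-\delta^*-\varepsilon=\varepsilon>0 .
\]
For $i=m$ we discard the last term of \eqref{eq:level}, which is nonnegative. What remains tends to
\[
\delta-1+\xi_{m-1}-\xi_m=\delta-1+(m-2)\varepsilon\ge\delta>0 .
\]
None of these $m$ expressions depends on the number of vertices of the tower. So we can fix $n$ large enough that $L_1,\dots,L_m$ all exceed $1$ and $k_1,\dots,k_m$ are as large as required.

The top edge has $|E_m|$ vertices and meets every edge of $E_m$, so $L_{m+1}\ge|E_m|\,c_mx_m$. By Lemma~\ref{lem:tower} we can take $|E_m|$ large enough that $L_{m+1}>1$ and the top edge is also as large as required. The fractional matching of the tower is then stuck. For $w(e)=|e|$ all weights are positive and this matching is the only optimum, so the algorithm computes it and fails.
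\end{proof}

\subsection{A comparison between the two bounds}

\begin{proposition}\label{prop:main}
For $\delta\in[0,1]$, the discount factor $g_\delta$ is good for every hypergraph if and only if $\delta\le(3-\sqrt5)/2$. More generally, among the functions $h$ such that $h(|e|)$ is good for every hypergraph, the maximum of $\liminf_k\,(k-1/h(k))$ is $(3-\sqrt5)/2$.
\end{proposition}

\begin{proof}
If $\delta\le\delta^*$, then $g_\delta\le g_{\delta^*}$, so $g_\delta$ is good by Proposition~\ref{prop:good} and monotonicity. The saving of $g_\delta$ on edges of size $k$ is $\delta(1-1/k)$, which tends to $\delta$. Hence Proposition~\ref{prop:stuck} applies to $g_\delta$ whenever $\delta>\delta^*$. The same proposition bounds the lower limit by $\delta^*$ for every good $h$, and $g_{\delta^*}$ attains this bound.
\end{proof}

Proposition~\ref{prop:main} is the main result of the paper. The conjecture of Bansal and Harris is the case $\delta=1$, and it fails by a margin that does not shrink as the edges grow.

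The role of the golden ratio can be seen by repeating the limit in \eqref{eq:level} with an arbitrary ratio $z=k_{i-1}/k_i<1$. The condition for level $i$ to be stuck becomes
\[
\xi_i<\delta-(1-z)+\frac{1-z}{z^2}\,\xi_{i-1}.
\]
Each level pays a toll $1-z$ for its tips, and inherits a multiple $(1-z)/z^2$ of the value reached by the level below. The smallest toll for which this multiple is at least one occurs at $z^2=1-z$. This gives $z=\rho$ and a toll of $\delta^*$. The same ratio is the critical one in the positive part, where Lemma~\ref{lem:psi} holds with equality at $(z,\xi)=(\rho,r)$.

\section{Conclusions and future research}\label{sec:conclusion}

We have found the exact range of $\delta$ for which iterated rounding achieves the factor $|e|-\delta+\delta/|e|$ on all hypergraphs, and we have shown that the same constant bounds the limiting saving of any discount based on edge size. Three questions are not answered here.

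The first concerns the rank. The factor $g_1$ is good for hypergraphs of rank three \citep{BH}, and Example~\ref{ex:small} shows that it is not good for rank $225$. We have made no attempt to find the smallest rank at which it fails.

The second concerns small edges. Proposition~\ref{prop:main} is sharp within the family \eqref{eq:family} and in the limit of large sizes, but it does not describe all the good functions $h$. In particular, one may ask how large $h(2)$ and $h(3)$ can be when the limiting saving is $\delta^*$.

The third concerns hypergraphs with two edge sizes, for which \citet{BH} obtained discount factors close to $g_1$. Example~\ref{ex:small} uses three sizes, and our towers need more and more of them as $\delta$ approaches $\delta^*$. It would be interesting to know how the threshold depends on the number of distinct sizes allowed.

\end{document}
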